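\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.33in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\m}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Virtual retractions in Out of a RACG]{Outer automorphism groups of right-angled Coxeter groups virtually retract onto their cyclic subgroups}
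\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every cyclic subgroup of the automorphism group, or the outer automorphism group, of a right-angled Coxeter group is a retract of a finite index subgroup. The same is true for graph products of finite abelian groups. It follows that every subgroup of one of these automorphism groups is either virtually abelian or has infinite virtual first Betti number, and that only the finite subgroups have property (T).
\end{abstract}

\maketitle

The right-angled Coxeter group $W_\Gamma$ of a finite simplicial graph $\Gamma$ has one generator of order two for each vertex, and one commutation relation for each edge. When $\Gamma$ has $n$ vertices and no edges we obtain the free product $W_n$ of $n$ copies of $\Z/2\Z$. The groups $\Out(W_\Gamma)$ are close relatives of $\Out(F_n)$, of mapping class groups and of arithmetic groups. A basic question for all of these families is how much rigidity they have, as measured by Kazhdan's property (T) and by the quotients of their finite index subgroups.

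For the whole group $\Out(W_\Gamma)$ this is understood. Gutierrez, Piggott and Ruane determined when it is finite \cite{GPR}. Sale and Susse showed that it is either virtually abelian or large, meaning that a finite index subgroup maps onto $F_2$, and deduced that it has property (T) only when it is finite \cite{SS}. There are corresponding results for $\Aut(W_\Gamma)$ \cite{Va,LV,GV}. By contrast, $\Out(F_n)$ is now known to have property (T) for $n\geq 4$ \cite{KNO,KKN,Ni}.

The results on $W_\Gamma$ are proved by exhibiting one suitable quotient, and they give no information about the kernel. In particular, they leave open whether $\Out(W_\Gamma)$ can contain an infinite Kazhdan group, such as a copy of $\Out(F_n)$. Here we show that there are enough virtual homomorphisms to $\Z$ to detect every element of infinite order. A subgroup is a \emph{virtual retract} if it is a retract of a finite index subgroup, and a group has \emph{property (VRC)} if all of its cyclic subgroups are virtual retracts \cite{LR,Mi}.

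Our main result is the following.

\begin{thmspecial}\label{thm:main}
For every finite simplicial graph $\Gamma$, the groups $\Aut(W_\Gamma)$ and $\Out(W_\Gamma)$ have property (VRC).

In particular, for every element $\phi$ of infinite order there is a finite index subgroup containing $\phi$ and admitting a homomorphism to $\Z$ that sends $\phi$ to $1$.
\end{thmspecial}

We prove this in the generality considered by Sale and Susse. Label each vertex $v$ of $\Gamma$ by a prime power $p(v)$. The \emph{graph product} $G_\Gamma$ is generated by the vertices, subject to the relations that $v^{p(v)}=1$ and that adjacent vertices commute. Every graph product of finite abelian groups has this form.

\begin{thmspecial}\label{thm:graph products}
If $G_\Gamma$ is a graph product of finite abelian groups, then $\Aut(G_\Gamma)$ and $\Out(G_\Gamma)$ have property (VRC).
\end{thmspecial}

Unlike largeness, property (VRC) passes to subgroups. This gives a dichotomy for all of them.

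\begin{corspecial}\label{cor:subgroups}
Let $G_\Gamma$ be a graph product of finite abelian groups, and let $H$ be any subgroup of $\Aut(G_\Gamma)$ or $\Out(G_\Gamma)$. Then exactly one of the following holds:
\begin{enumerate}
\item $H$ is finitely generated, virtually abelian, and a virtual retract;
\item for every $r$, some finite index subgroup of $H$ maps onto $\Z^r$.
\end{enumerate}
In particular, $H$ has property (T) if and only if it is finite.
\end{corspecial}

Thus every homomorphism from a Kazhdan group to $\Out(W_\Gamma)$ has finite image. For example, although $\Aut(W_{n+1})$ embeds in $\Aut(F_n)$ for $n\geq 2$, no finite index subgroup of $\Aut(F_n)$ with $n\geq 4$ embeds in any $\Aut(W_\Gamma)$. Kazhdan groups do occur as quotients of subgroups. The palindromic automorphism group of $F_n$ lies in $\Aut(W_{n+1})$, and it maps onto a finite index subgroup of $\operatorname{GL}(n,\Z)$ \cite{Fu}. We do not prove that the subgroups in case (2) are large, and we leave this as a question.

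For free products we obtain a statement in which $H$ need not be replaced by a finite index subgroup. Write $\Out^0$ for the finite index subgroup generated by the partial conjugations.

\begin{thmspecial}\label{thm:universal}
Every subgroup of $\Out^0(W_n)$ is either a finite elementary abelian $2$-group, or maps onto $\Z$ or the infinite dihedral group.
\end{thmspecial}

The closest earlier work is a theorem of Wu and Ye that pure braid groups are residually finite rationally solvable \cite{WY}. This implies property (VRC) for the braid group $B_n$, which is a subgroup of $\Aut(W_n)$ \cite{BiH}. They lift a curve through a tower of cyclic covers of a planar surface, removing self-intersections until homology detects it. We also use towers of cyclic covers. For reflection groups such unfolding arguments go back to Scott and Haglund \cite{Sc,Ha}, and they underlie property (VRC) for virtually special groups \cite{Mi}.

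The new difficulty is torsion. The obstructions to lifting an automorphism of $G_\Gamma$ take values in finite groups, so a non-zero obstruction does not provide a map to $\Z$. One can remove it by passing to a power, but this increases the complexity that the tower was meant to reduce. We avoid taking powers inside the tower. We show that, until the automorphism has been detected, there are always two covers to which it lifts. We then use train tracks to show that the tower ends, even though we have no control over which covers these are.

\medskip
The paper is organised as follows. Section~\ref{sec:prelims} introduces linking numbers and the two operations from which our towers are built. Section~\ref{sec:free} treats free products and proves Theorem~\ref{thm:universal}. Section~\ref{sec:graph} reduces graph products to free products, giving Theorems~\ref{thm:main} and \ref{thm:graph products} and Corollary~\ref{cor:subgroups}.

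\section{Preliminaries}\label{sec:prelims}

\subsection{Conventions}

Graphs are finite, simplicial and labelled by prime powers, and we identify a set of vertices with the subgraph it spans. For $\Lambda\subseteq\Gamma$, the group $G_\Lambda$ is both a subgroup and a retract of $G_\Gamma$. A \emph{syllable} is a non-trivial power of a vertex, and $|g|$ is the least number of syllables whose product is $g$.

We use the following standard facts; see \cite[Section 3]{AM}. The centraliser of a vertex $s$ is $G_{\st(s)}$. The normaliser of $G_\Lambda$ is $G_\Lambda\times G_{\Lambda^\perp}$, where $\Lambda^\perp$ consists of the vertices adjacent to every vertex of $\Lambda$. The centre of $G_\Gamma$ is finite.

\subsection{Pure automorphisms}

An automorphism of $G_\Gamma$ is \emph{pure} if it sends each vertex to a conjugate of itself. Let $P(\Gamma)\leq\Out(G_\Gamma)$ be the group of outer classes of pure automorphisms. It contains $\Out^0(G_\Gamma)$, and so it has finite index \cite{GPR}.

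\begin{lem}\label{lem:rf}
The groups $\Aut(G_\Gamma)$ and $\Out(G_\Gamma)$ are residually finite and virtually torsion-free.
\end{lem}

\begin{proof}
The group $G_\Gamma$ is linear in characteristic zero \cite{HW}, so it is virtually residually $p$ for all but finitely many primes $p$. The automorphism group of a finitely generated, virtually residually $p$ group is virtually residually $p$ \cite{Lu}. Applying this with two primes gives the result for $\Aut(G_\Gamma)$. By \cite{GPR}, the group $\Inn(G_\Gamma)$ has a complement in the group generated by the partial conjugations. Hence $\Out^0(G_\Gamma)$ embeds in $\Aut(G_\Gamma)$.
\end{proof}

\subsection{Linking numbers and descendants}

Our first operation is the factor map used in \cite{GPR,SS}. A pure automorphism preserves the normal closure of each vertex $v$, so \emph{deleting} $v$ gives a homomorphism $P(\Gamma)\to P(\Gamma\setminus v)$.

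The second operation is passage to a cyclic cover. For a vertex $x$, let $\eps_x\colon G_\Gamma\to\grp{x}$ be the retraction that kills the other vertices. The \emph{unfolding} $\Gamma^x$ is obtained by taking one copy of $\Gamma\setminus x$ for each $c\in\grp{x}$ and gluing the copies along $\lk(x)$. The Reidemeister--Schreier method shows that
$$\ker\eps_x=G_{\Gamma^x},$$
where the copy of $s$ indexed by $c$ is the element $csc\m$. Moving all powers of $x$ to the right of a word gives the following.

\begin{lem}\label{lem:rewrite}
Let $a\in G_\Gamma$ and $c\in\grp{x}$. Suppose that $a$ is written as a product of syllables, $j$ of which are not powers of $x$. Then $ca(c\,\eps_x(a))\m$ lies in $G_{\Gamma^x}$, and it is a product of $j$ syllables of $G_{\Gamma^x}$.\qed
\end{lem}

Let $\phi\in P(\Gamma)$ be represented by $\psi$, with $\psi(s)=w_s s w_s\m$ for each vertex $s$. For vertices $a,b\notin\st(x)$, define the \emph{linking number}
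$$\ell_x(a,b)(\phi)=\eps_x(w_a\m w_b)\in\grp{x}.$$
This is independent of the choices, since $\eps_x$ kills the centralisers of $a$ and $b$. Pure automorphisms preserve $\eps_x$, so $\ell_x(a,b)$ is a homomorphism $P(\Gamma)\to\grp{x}$. Note that $\ell_x(a,b)\,\ell_x(b,c)=\ell_x(a,c)$.

Let $P_x(\Gamma)$ be the intersection of the kernels of the maps $\ell_x(a,b)$. It has finite index in $P(\Gamma)$. Each of its elements has a representative $\psi$ that is \emph{adapted} to $x$, meaning that all the $w_s$ can be chosen in $\ker\eps_x$. Indeed, composing with conjugation by a power of $x$ arranges this for all $s\notin\st(x)$, and for $s\in\st(x)$ we may multiply $w_s$ on the right by a power of $x$.

An adapted automorphism restricts to a pure automorphism of $G_{\Gamma^x}$, because it conjugates $csc\m$ by $\psi(c)w_sc\m\in\ker\eps_x$. Two adapted representatives of the same class differ by conjugation by an element of $\ker\eps_x$. This is clear if $x$ is central, and otherwise it follows by considering a vertex outside $\st(x)$. Restriction therefore defines a homomorphism
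$$P_x(\Gamma)\to P(\Gamma^x).$$

\begin{defn}
Let $H\leq P(\Gamma)$. A vertex $x$ is \emph{passive} for $H$ if $H\leq P_x(\Gamma)$. An \emph{$H$-descendant} of $\Gamma$ is the result of a finite sequence of moves, each of which either deletes a vertex or unfolds along a vertex that is passive for the current image of $H$.
\end{defn}

An $H$-descendant $\Lambda$ comes with a homomorphism $L\to P(\Lambda)$, where $L$ is a finite index subgroup of $P(\Gamma)$ containing $H$. Every label of $\Lambda$ is a label of $\Gamma$.

\subsection{Free products}

If the graph has no edges, we denote it by its vertex set $S$ and call the vertices \emph{letters}. All of its descendants again have no edges.

A \emph{basis} of $G_S$ is a set consisting of one conjugate of each letter, such that $G_S$ is the free product of the cyclic groups they generate. Linking numbers, deletion and unfolding depend only on the conjugacy classes of the letters, so we may change basis whenever we wish. By the Kurosh subgroup theorem, the factors in any free product decomposition of $G_S$ are generated by the parts of a partition of some basis.

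\begin{lem}\label{lem:AB}
Let $A,B$ be non-trivial groups. If an automorphism of $A*B$ is the identity on $A$ and is conjugation by $u$ on $B$, then $u\in AB$.
\end{lem}

\begin{proof}
Otherwise $u=au'b$, where $a\in A$, $b\in B$, and the normal form of $u'$ begins in $B$ and ends in $A$. Alternating products of non-trivial elements of $A$ and $u'Bu'^{-1}$ are then in normal form as written. So these two subgroups do not generate $A*B$, contradicting surjectivity.
\end{proof}

In particular $P(S)$ is trivial when $|S|\leq 2$. For distinct letters $a,y,z$ we can now define a homomorphism
$$\pi\colon P(S)\to\grp{y}*\grp{z},$$
which we call a \emph{pair map}. Given $\phi$, choose a representative fixing $a$, and kill all letters other than $y$ and $z$. The induced automorphism of $\grp{y}*\grp{z}$ does not depend on the choice, and it is conjugation by a unique element $\pi(\phi)$. Considering its effect on $z$ and on $y$ gives
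\begin{equation}\label{eq:pair}
\eps_y\circ\pi=\ell_y(a,z),\qquad \eps_z\circ\pi=\ell_z(a,y).
\end{equation}

\section{The free product case}\label{sec:free}

In this section we prove the following.

\begin{thm}\label{thm:free}
Let $S$ be a set of letters whose orders divide $m$, and let $H\leq P(S)$. Suppose that $H$ is not an abelian group of exponent dividing $m$.

Then $H$ has infinite image under some pair map of some $H$-descendant.
\end{thm}

Theorem~\ref{thm:universal} is the case $m=2$. Indeed, pair maps then take values in the infinite dihedral group, and torsion subgroups of $\Out(W_n)$ are finite by Lemma~\ref{lem:rf}.

\subsection{Outline of the proof}

We argue by contradiction. For the rest of this section we assume that $H$ has finite image under every pair map of every $H$-descendant. We say ``descendant'' for ``$H$-descendant'' and ``passive'' for ``passive for $H$''.

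Fix a non-trivial element $h\in H$ that is a commutator or an $m$-th power in $H$. We keep the names $H$ and $h$ for their images in descendants. Linking numbers are homomorphisms to abelian groups of exponent dividing $m$, so
\begin{equation}\label{eq:zero}
\text{every linking number of $h$ is trivial, in every descendant.}
\end{equation}

Call a descendant \emph{critical} if $h$ is non-trivial there, but becomes trivial when any letter is deleted. From any descendant in which $h\neq1$ we can reach a critical one by deleting letters. A critical descendant has at least three letters. We will show that none exists.

Lemma~\ref{lem:passive} provides passive letters, and Lemma~\ref{lem:two factors} rules out the case where $h$ is a twist. In the remaining case $h$ has a train track representative, whose size is bounded in terms of its stretch factor by Lemma~\ref{lem:critical}. We choose an extremal train track and unfold it to obtain a better one.

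\subsection{Passive letters}

The next lemma is analogous to the fact that a finite tree has at least two leaves. The trees in the background are those of McCullough and Miller \cite{MM}, but we will not need to construct them.

\begin{lem}\label{lem:passive}
A descendant with at least two letters has at least two passive letters.
\end{lem}

\begin{proof}
For a letter $x$, write $a\sim_x b$ if $\ell_x(a,b)$ is trivial on $H$. This is an equivalence relation on the letters other than $x$, and $x$ is passive exactly when there is one class. A finite subgroup of $\grp{y}*\grp{z}$ is conjugate into a factor. Hence \eqref{eq:pair} shows that, for distinct letters $a,y,z$,
\begin{equation}\label{eq:between}
a\sim_y z\quad\text{or}\quad a\sim_z y.
\end{equation}

We may suppose that some letter $x$ is not passive. It suffices to find a passive letter in each $\sim_x$-class $B$. Among the subsets of $B$ that are a $\sim_y$-class for some non-passive letter $y$, choose one, $B'$, of least size. Let $z\in B'$. If $a\notin B'\cup\{y\}$ then $a\not\sim_y z$, so $a\sim_z y$ by \eqref{eq:between}. Thus any $\sim_z$-class other than that of $y$ lies in $B'\setminus\{z\}$. By minimality there is no such class, and $z$ is passive.
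\end{proof}

\subsection{Twists}

\begin{lem}\label{lem:twist}
Suppose that a descendant has a basis $S_0\sqcup\{q\}$ with $|S_0|\geq2$. Suppose also that $h$ is represented by the automorphism that fixes $S_0$ and sends $q$ to $aqa\m$, where $a\in\grp{S_0}$.

Then $a=1$.
\end{lem}

\begin{proof}
Take a counterexample with $|a|$ as small as possible. For distinct $x,s\in S_0$ we have $\eps_x(a)=\ell_x(s,q)(h)=1$ by \eqref{eq:zero}. Hence at least two letters occur in $a$. After deleting the other letters of $S_0$, we may assume that all of them occur.

By Lemma~\ref{lem:passive} there is a passive letter $x\neq q$. Our representative is adapted to $x$. Unfold along $x$, and delete the letters $cqc\m$ with $1\neq c\in\grp{x}$. In the new descendant the representative fixes the letters $csc\m$ with $s\in S_0\setminus\{x\}$, of which there are at least two, and it conjugates $q$ by $a$. By Lemma~\ref{lem:rewrite}, $a$ has smaller length in these letters. This is a contradiction.
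\end{proof}

\begin{lem}\label{lem:two factors}
Let $S$ be a critical descendant, and let $A$ be a proper free factor of $G_S$ whose conjugacy class is preserved by $h$.
\begin{enumerate}
\item The outer automorphism of $A$ induced by $h$ is trivial.
\item If $G_S=A*B$ with $A\neq 1$, then $h$ does not preserve the conjugacy class of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $A$ is generated by a proper subset of a basis. A representative of $h$ that preserves $A$ acts on it in the same way as on the quotient obtained by deleting the other letters. So (1) follows from criticality.

Suppose that (2) fails. As $|S|\geq3$, we may assume that $A$ has at least two letters. By (1) and Lemma~\ref{lem:AB}, $h$ has a representative that is the identity on $A$ and conjugation by $ab$ on $B$, where $a\in A$ and $b\in B$. Delete all but one letter of $B$. Lemma~\ref{lem:twist} then gives $a=1$. If $B$ has one letter, it follows that $h=1$. Otherwise the same argument with $A$ and $B$ exchanged gives $b=1$, and again $h=1$. This contradicts criticality.
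\end{proof}

\subsection{Train tracks}

Fix a descendant and a basis $S$. Let $X$ be a finite tree, and partition $S$ into possibly empty sets $S_v$ indexed by the vertices of $X$. Put $A_v=\grp{S_v}$, and call $v$ \emph{occupied} if $S_v\neq\emptyset$.

A \emph{path} is an expression $a_0e_1a_1\cdots e_na_n$, where $e_1\cdots e_n$ is an edge path in $X$ and each \emph{label} $a_i$ belongs to the group at the corresponding vertex. A subpath $ea\bar e$ is a \emph{bounce} at the terminal vertex of $e$. A path is \emph{reduced} if every bounce has a non-trivial label. Paths up to cancellation form the fundamental groupoid of this tree of groups, and each element of the groupoid is represented by a unique reduced path. Erasing the edges identifies the group of loops at any vertex with $G_S$.

\begin{defn}
A \emph{model} of $h$ is an endomorphism $f$ of such a groupoid that fixes the occupied vertices, is the identity on each $A_v$, and induces a representative of $h$ on the loops at an occupied vertex.

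We take each $f(e)$ to be reduced, and form $f^n(e)$ by repeated substitution, multiplying adjacent labels. The \emph{transition matrix} $M$ records how often $f(e)$ crosses each edge, in either direction. The model is a \emph{train track} if $M$ is irreducible, its spectral radius $\rho$ is greater than $1$, and every $f^n(e)$ is reduced.
\end{defn}

Let $f$ be a train track. We use a Perron--Frobenius eigenvector to give the edges positive lengths, in such a way that $f$ multiplies length by $\rho$.

Call a vertex \emph{essential} if some $f^n(e)$ bounces there. Essential vertices are occupied. Every leaf is essential, because each edge occurs in the interior of some $f^n(e)$.

A \emph{segment} is a geodesic of $X$ that joins two occupied vertices, has no occupied vertex in its interior, and occurs in some $f^n(e)$. Between consecutive visits to occupied vertices a reduced path follows a geodesic, so segments exist. If $\sigma$ is a segment, then $f^n(\sigma)$ is a reduced path with the same endpoints, and it is a concatenation of segments and labels.

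For a representative $\psi$ of $h$, define the \emph{stretch factor}
$$\lambda(h)=\max_{s\in S}\,\limsup_{n\to\infty}|\psi^n(s)|^{1/n}.$$
It is independent of the basis and the representative. We have $\lambda(1)=1$ and $\lambda(h^N)=\lambda(h)^N$.

\begin{lem}\label{lem:growth}
Let $f$ be a train track for $h$, with spectral radius $\rho$.
\begin{enumerate}
\item We have $\lambda(h)=\rho$.
\item Suppose that some letters are deleted, giving an image $\bar h$ of $h$ and a model $\bar f$ of $\bar h$ on the same tree. If every $f^n(e)$ remains reduced, then $\bar f$ is a train track with the same edge paths as $f$. Otherwise $\lambda(\bar h)<\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying any model to a path preserves the existing labels and adds a bounded number of syllables for each edge. Summing over iterates shows that the stretch factor is at most the larger of $1$ and the spectral radius of the transition matrix. In particular $\lambda(h)\leq\rho$.

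Conversely, let $\sigma$ be a segment from $u$ to $v$, and choose non-trivial $a\in A_u$ and $b\in A_v$. The $n$-th image of the loop $a\sigma b\bar\sigma$ is reduced, and is $\rho^n$ times as long. The length of a reduced loop is bounded by a constant multiple of the syllable length of the element it represents. This proves (1).

The first assertion of (2) is immediate. Suppose that $f^n(e)$ does not remain reduced. Every edge $e'$ has an iterate crossing $e$, and $\bar f$ multiplies the length of a reduced path by at most $\rho$. So for all sufficiently large $N$ and all $e'$, the reduced form of $\bar f^N(e')$ is strictly shorter than $\rho^N$ times the length of $e'$. The model $\bar f^N$ then has spectral radius less than $\rho^N$. By the first paragraph, $\lambda(\bar h)^N<\rho^N$.
\end{proof}

We need the following extension to free products of the theorem of Bestvina and Handel \cite{BH}.

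\begin{thm}[{\cite{CT,FM}, \cite[Theorem 1]{Ly}}]\label{thm:tt}
Let $G=A_1*\cdots*A_k$ be finitely generated, with $k\geq2$ and each $A_i$ non-trivial. Suppose that $\phi\in\Out(G)$ preserves the conjugacy class of each $A_i$, but preserves no strictly coarser proper free factor system.

Then $G$ is the fundamental group of a finite graph of groups with trivial edge groups, whose non-trivial vertex groups are conjugates of $A_1,\ldots,A_k$ and whose leaves have non-trivial groups, on which $\phi$ is represented by a map $f$ with the following properties. It sends vertices to vertices and collapses no edge, its transition matrix is irreducible, and every $f^n(e)$ is reduced.
\end{thm}

\begin{lem}\label{lem:exists}
In every critical descendant, $h$ has a train track.
\end{lem}

\begin{proof}
Write $G_S=A_1*\cdots*A_k$, with $k\geq2$ as small as possible subject to $h$ preserving the conjugacy class of each factor. The decomposition into letters shows that this is possible, and $k\geq3$ by Lemma~\ref{lem:two factors}(2). As $G_S$ is generated by torsion, any coarser free factor system is another decomposition of $G_S$. As $h$ is pure, it cannot permute the factors of such a decomposition non-trivially. So Theorem~\ref{thm:tt} applies.

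The resulting graph is a tree, again because $G_S$ is generated by torsion. The map $f$ fixes the occupied vertices, and acts on their groups by inner automorphisms by Lemma~\ref{lem:two factors}(1). Absorbing these into the end labels of the paths $f(e)$ makes $f$ a model.

It remains to check that $\rho>1$. If $\rho=1$ then $M$ is a permutation matrix, so $f$ induces an automorphism of the tree. This fixes the leaves, and hence is the identity. Irreducibility then forces the tree to be a single edge, contradicting $k\geq3$.
\end{proof}

The bound on $k$ in the next lemma is analogous to the lower bound on the dilatation of a Brunnian mapping class in \cite{FLM}.

\begin{lem}\label{lem:critical}
Let $f$ be a train track for $h$ in a critical descendant, with spectral radius $\rho$ and with $k$ occupied vertices. Then:
\begin{enumerate}
\item every letter occurs in a label of some $f(e)$;
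\item every occupied vertex is essential;
\item $3\leq k\leq\rho+1$;
\item $\rho$ is the spectral radius of a non-negative integer matrix of size at most $k^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The labels of $f^n(e)$ are products of labels of the paths $f(e')$. Hence deleting a letter that occurs in none of the latter leaves every $f^n(e)$ reduced. So does deleting a letter at a vertex that is not essential. In either case the image of $h$ has stretch factor $\rho>1$ by Lemma~\ref{lem:growth}, contradicting criticality. This proves (1) and (2).

The tree has at least two leaves, so $k\geq2$, and Lemma~\ref{lem:two factors}(2) excludes $k=2$. Let $\sigma$ be a shortest segment. Then $f(\sigma)$ consists of at most $\rho$ segments, so it visits at most $\rho+1$ occupied vertices. If $k>\rho+1$, we can delete a letter at a vertex that $f(\sigma)$ does not visit. Take a loop $a\sigma b\bar\sigma$ with $a,b\neq1$, as in the proof of Lemma~\ref{lem:growth}. After the deletion, this loop and its image are still cyclically reduced. They have different lengths, so they are not conjugate. Thus $h$ survives the deletion, and this contradiction proves (3).

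Finally, consider the matrix that records how often the image of each segment crosses each segment. It has size at most $k^2$. The lengths of the segments form a positive eigenvector with eigenvalue $\rho$, which proves (4).
\end{proof}

\subsection{Unfolding a train track}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Consider all train tracks for $h$ in all critical descendants. By Lemma~\ref{lem:exists} there is at least one. By Lemma~\ref{lem:critical}(3) and (4), each spectral radius $\rho$ is an algebraic integer of degree at most $(\rho+1)^2$ whose conjugates have modulus at most $\rho$. So only finitely many values lie below any given bound.

Choose a train track $f$, on a tree $X$, with $\rho$ least. Subject to this, choose the number $k$ of occupied vertices to be greatest, as we may by Lemma~\ref{lem:critical}(3). Subject to both conditions, minimise the \emph{weight} of $f$, by which we mean the total syllable length of the labels of the paths $f(e)$.

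By Lemma~\ref{lem:passive} there is a passive letter $x$. Let $v_0$ be the vertex with $x\in S_{v_0}$, and put $C=\grp{x}$.

\step{1} The map $f$ lifts to the unfolding along $x$.

For a path $\gamma$, let $\eps(\gamma)\in C$ be the product of the values of $\eps_x$ on its labels. Choose an occupied vertex $u_0\neq v_0$, and let $\psi$ be the automorphism that $f$ induces on the loops at $u_0$. For each vertex $v$, set $\theta(v)=\eps(f([u_0,v]))$, where $[u_0,v]$ is the geodesic with trivial labels. Since $\psi$ preserves $\eps_x$, every path $\gamma$ from $u$ to $v$ satisfies
\begin{equation}\label{eq:theta}
\theta(u)\,\eps(f(\gamma))=\eps(\gamma)\,\theta(v).
\end{equation}
The automorphism $\psi$ fixes the letters at $u_0$, and it conjugates those at $v$ by the product of the labels of $f([u_0,v])$. So \eqref{eq:zero} gives
\begin{equation}\label{eq:theta one}
\theta(v)=1\quad\text{whenever $S_v$ contains a letter other than $x$.}
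\end{equation}
In particular $\psi$ is adapted to $x$.

Form a tree $\tilde X$ from $C\times X$ by identifying all the vertices $(c,v_0)$. We call $\{c\}\times X$ the \emph{sheet} $c$. For $s\in S_v\setminus\{x\}$, place the letter $csc\m$ of the unfolding at $(c,v)$.

A path in $X$ has a lift starting in any given sheet. Edges are copied into the current sheet. A label $a$ met in sheet $c$ is replaced by $ca(c\,\eps(a))\m$, and the lift continues in sheet $c\,\eps(a)$. Lifts of reduced paths are reduced.

Define $\tilde f$ to be the identity on the vertex groups, and to send the edge $(c,e)$ to the lift of $f(e)$ starting in sheet $c\,\theta(u)$, where $u$ is the initial vertex of $e$. By \eqref{eq:theta}, this defines an endomorphism of the groupoid of $\tilde X$, and by \eqref{eq:theta one} it fixes the occupied vertices. It sends lifts of any path $\gamma$ to lifts of $f(\gamma)$. To check this on labels, use \eqref{eq:theta one}, noting that the group at the central vertex is trivial if $S_{v_0}=\{x\}$.

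It follows that $\tilde f$ induces the restriction of $\psi$ on the loops at $(1,u_0)$, and so it is a model of $h$ in the unfolding. It also follows that every iterated image of an edge is reduced.

\step{2} Some subtree of $\tilde X$ carries a train track with spectral radius $\rho$.

Consider the directed graph whose vertices are the edges of $\tilde X$, with an arrow from one edge to another for each time the image of the first crosses the second. The group $C$ acts freely on it by permuting the sheets. The quotient is the directed graph of $M$, which is strongly connected. Every cycle in the quotient has a power that lifts to a cycle. Our directed graph is therefore a disjoint union of strongly connected components, which $C$ permutes transitively.

Let $Y\subseteq\tilde X$ be the union of the edges in one component, and let $D\leq C$ be its stabiliser. Then $\tilde f(Y)\subseteq Y$, and the lifts of any edge of $X$ that lie in $Y$ form one $D$-orbit. Now $Y$ contains a lift of a leaf of $X$ other than $v_0$. This vertex is occupied, so it is fixed by $\tilde f$, and the connected component of $Y$ containing it is $\tilde f$-invariant. By strong connectivity that component is all of $Y$. Hence $Y$ is a subtree.

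Delete all letters at vertices outside $Y$. In the resulting descendant, the restriction of $\tilde f$ to $Y$ is a train track for $h$. Its spectral radius is $\rho$, since the edge lengths of $X$ lift to a positive eigenvector. In particular $h\neq 1$ in this descendant.

We count the essential vertices of $Y$. By Lemma~\ref{lem:critical}(2), all $k$ occupied vertices of $X$ are essential. A bounce at a vertex other than $v_0$ lifts to a bounce. So if $D\neq1$, the number of essential vertices of $Y$ is at least
$$|D|(k-1)\geq 2k-2>k,$$
where we have used $k\geq3$.

If $D=1$, then $Y$ contains exactly one lift of each edge of $X$. Bounces at $v_0$ then lift to bounces as well, and $Y$ has $k$ essential vertices. In this case the weight has strictly decreased. Indeed, $x$ occurs in a label of some $f(e)$ by Lemma~\ref{lem:critical}(1), and lifting removes the syllables that are powers of $x$ by Lemma~\ref{lem:rewrite}.

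\step{3} We reach a contradiction.

Delete further letters to obtain a critical descendant. There $h$ has some train track by Lemma~\ref{lem:exists}, so its stretch factor is at least $\rho$ by Lemma~\ref{lem:growth}(1) and the choice of $\rho$. By Lemma~\ref{lem:growth}(2), the train track on $Y$ survives the deletions with the same edge paths. Its essential vertices remain occupied, and its weight does not increase.

We now have a train track in a critical descendant with spectral radius $\rho$. It has either more than $k$ occupied vertices, or exactly $k$ occupied vertices and smaller weight than $f$. Both possibilities contradict the choice of $f$.
\end{proof}

\section{Graph products}\label{sec:graph}

We return to an arbitrary labelled graph $\Gamma$. The normal closure of a vertex is a free product, usually with infinitely many factors. We use unfolding to bring any finite number of these factors into a descendant.

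\begin{prop}\label{prop:detect}
Let $\phi\in P(\Gamma)$ have infinite order.

Then there is a finite index subgroup $L\leq P(\Gamma)$, and a homomorphism from $L$ to a free product of two finite cyclic groups, under which some power of $\phi$ has image of infinite order.
\end{prop}

\begin{proof}
We use induction on the number of vertices. Write $G=G_\Gamma$, and let $m$ be a common multiple of the labels. We are free to replace $\phi$ by a non-zero power.

If $\phi$ has infinite order in some $P(\Gamma\setminus u)$, we are done by induction. So we may assume that $\phi$ is trivial in $P(\Gamma\setminus u)$ for every vertex $u$. Then no vertex is central, since deleting a central vertex is injective on $P(\Gamma)$. If $\Gamma$ has no edges, we apply Theorem~\ref{thm:free} to $\grp{\phi}$. Otherwise, choose a vertex $v$ whose link $\Lambda$ is non-empty.

Let $N$ be the normal closure of $v$ and let $Q=G_{\Gamma\setminus v}$, so that $G=N\rtimes Q$. We write $\bar g$ for the image of $g\in G$ in $Q$. The splitting $G=Q*_{G_\Lambda}(G_\Lambda\times\grp{v})$ shows that
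$$N=\mathop{\ast}_{qG_\Lambda\in Q/G_\Lambda}\grp{qvq\m}.$$
We call the elements $qvq\m$ the \emph{letters} of $N$. There are at least two, because $v$ is not central. Choose a representative $\psi$ of $\phi$ that induces the identity on $G/N$.

\step{1} After passing to a power, $\psi$ conjugates each letter of $N$ by an element of $N$.

Write $\psi(v)=wvw\m$. The conjugacy class of $v$ in $G$ splits into conjugacy classes of $N$, indexed by $Q/G_\Lambda$. The automorphism $\psi$ permutes these by the rule $qG_\Lambda\mapsto q\bar wG_\Lambda$. Since this is a well-defined bijection, $\bar w$ normalises $G_\Lambda$. Hence $\bar w\in G_\Lambda\times G_\Delta$, where $\Delta=\Lambda^\perp\setminus\{v\}$. Let $d$ be its component in $G_\Delta$.

We claim that $d$ is central in $G_\Delta$. Retract $G$ onto $G_{\Delta\cup\{v\}}=G_\Delta*\grp{v}$. This deletes the non-empty set $\Lambda$, so the automorphism induced by $\psi$ is conjugation by some element $g$. Comparing the images of $v$ shows that $\bar g=d$. Since $\psi$ induces the identity modulo $v$, the claim follows.

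Thus $d$ has finite order, and so does the permutation of $Q/G_\Lambda$. We replace $\phi$ and $\psi$ by a power for which this permutation is trivial.

\step{2} There is a finite set of letters of $N$ on which $\psi^m$ is seen not to be inner.

First, the restriction of $\psi^m$ to $N$ is not inner. If it were, $\phi^m$ would have a representative $\alpha$ that is the identity on both $N$ and $G/N$. For each $g\in G$, the element $g\m\alpha(g)$ would then lie in the centre of $N$, which is trivial. This would give $\phi^m=1$.

Fix distinct letters $n_1,n_2$ of $N$. Their common centraliser in $N$ is trivial, so at most one inner automorphism of $N$ agrees with $\psi^m$ on both. Hence there is a letter $n_3$ such that no inner automorphism of $N$ agrees with $\psi^m$ on all of $n_1,n_2,n_3$. Choose a finite set $I$ of letters containing $n_1,n_2,n_3$, such that each $\psi^m(n_i)$ lies in $\grp{I}$.

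\step{3} The set $I$ is contained in the vertex set of a $\grp{\phi}$-descendant.

We construct descendants whose groups have the form $G'=N\rtimes Q'$ with $Q'\leq Q$, and in which $\phi$ is represented by the restriction of $\psi$. Their vertex sets will have the form $U\sqcup V$. Here $V$ generates $Q'$, the set $U$ consists of letters of $N$, and each letter of $N$ is conjugate under $Q'$ to an element of $U$. We begin with $U=\{v\}$ and $V=\Gamma\setminus v$.

In such a descendant, $\psi$ conjugates every vertex by an element of $N$. For vertices in $U$ this is Step 1. A vertex $s\in V$ is conjugate to a vertex of $\Gamma$, so $\psi(s)=gsg\m$ for some $g\in G$. Reducing modulo $N$ shows that $\bar g$ commutes with $s$, and we may replace $g$ by $g\bar g\m\in N$.

For $x\in V$, the map $\eps_x$ kills $U$ and hence $N$. So $x$ is passive, and the restriction of $\psi$ is adapted to $x$. Unfolding along $x$ gives another descendant of the same form.

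Write each $n\in I$ as $q_nu_nq_n\m$, with $q_n\in Q'$ and $u_n\in U$. If some $q_n$ is non-trivial, unfold along a vertex $x\in V$ that occurs in it. For each $n$, put $c_n=\eps_x(q_n)$, and replace $q_n$ by $q_nc_n\m$ and $u_n$ by $c_nu_nc_n\m$. By Lemma~\ref{lem:rewrite}, the sum $\sum_n|q_n|$ strictly decreases. After finitely many unfoldings we have $I\subseteq U$.

\smallskip
Now delete all vertices outside $I$. Distinct letters of $N$ do not commute, so the remaining graph has no edges. The image of $\phi^m$ in $P(I)$ has a representative sending $n_i$ to $\psi^m(n_i)$ for $i=1,2,3$. It is therefore non-trivial by Step 2. Applying Theorem~\ref{thm:free} to the image of $\grp{\phi}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:graph products}]
Let $\phi\in\Out(G_\Gamma)$ have infinite order. A free product of two finite groups is virtually free. So Proposition~\ref{prop:detect} gives a homomorphism from a finite index subgroup of $\Out(G_\Gamma)$ to a finitely generated free group, under which some power $\phi^j$ has non-trivial image. By M.~Hall's theorem \cite{Hall}, this image generates a free factor of a finite index subgroup. Pulling back shows that $\grp{\phi^j}$ is a virtual retract of $\Out(G_\Gamma)$.

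Minasyan proved that if a finitely generated virtually abelian subgroup of a residually finite group is a virtual retract, then so is every subgroup containing it with finite index \cite[Theorem 1.4]{Mi}. By Lemma~\ref{lem:rf}, it follows that $\grp{\phi}$ is a virtual retract. The same result, applied to the trivial subgroup, deals with finite cyclic subgroups. So $\Out(G_\Gamma)$ has property (VRC).

Let $\Gamma'$ be obtained from $\Gamma$ by adding an isolated vertex $v$. Extending automorphisms so that they fix $v$ gives a homomorphism $\Aut(G_\Gamma)\to\Out(G_{\Gamma'})$. It is injective, because the centraliser of $v$ is $\grp{v}$ and no non-trivial power of $v$ normalises a non-trivial $G_\Gamma$. Property (VRC) passes to subgroups, so $\Aut(G_\Gamma)$ has it as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subgroups}]
The two cases are mutually exclusive. Suppose that (2) fails, and let $r$ be the largest integer for which some finite index subgroup $H_1\leq H$ has an epimorphism $\alpha\colon H_1\to\Z^r$. By Lemma~\ref{lem:rf} we may take $H_1$ to be torsion-free.

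Suppose that $1\neq\phi\in\ker\alpha$. Theorem~\ref{thm:graph products} gives a finite index subgroup $H_2\leq H_1$ containing $\phi$, and a homomorphism $\beta\colon H_2\to\Z$ with $\beta(\phi)=1$. The image of $H_2$ under $(\alpha,\beta)$ then has rank $r+1$, which is impossible. Hence $H_1\cong\Z^r$. In a group with property (VRC), every finitely generated virtually abelian subgroup is a virtual retract \cite[Proposition 1.5]{Mi}. So (1) holds.

In both cases, an infinite $H$ has a finite index subgroup that maps onto $\Z$. It therefore cannot have property (T) \cite[Chapter 1]{BHV}.
\end{proof}

\end{document}
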